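# The number of cycles avoiding a pattern of length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n(\sigma)$ be the number of $n$-cycles whose one-line notation avoids the pattern $\sigma$. Stanley asked for $c_n(\sigma)$ when $\sigma$ has length three, and even its exponential growth rate was unknown. We prove that $c_n(\sigma)=4^n\exp(-n^{1/3+o(1)})$ for the two monotone patterns, and that $c_n(\sigma)=4^n\exp(-n^{1/7+o(1)})$ for the other four. Consequently none of the six sequences is P-recursive. We also show that, for almost all longer patterns, the growth rate of $c_n(\sigma)$ equals the Stanley–Wilf limit.

## 1. Introduction

Let $\mathrm{Av}_n(\sigma)$ be the set of permutations of $[n]$ that avoid $\sigma$. Let $c_n(\sigma)$ count those that are *cyclic*, meaning that they consist of a single cycle. Stanley's problem of determining $c_n(\sigma)$ motivated Elizalde's paper [8, Question 5.1], and it has remained open for every pattern of length at least three.

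Cycles avoiding two patterns of length three have been enumerated for all pairs but one [2, 5]. For a single pattern of length three, the Catalan numbers bound the growth rate by $4$. The best previous lower bounds on the growth rate are due to Archer, Graves and Laudone [3]:

- $3.17$ for $321$;
- $3.04$ for $231$ and $312$;
- $2.60$ for $123$, $132$ and $213$.

Laudone [10] proved that $\lim c_n(321)^{1/n}$ exists.

We determine all six growth rates, together with the exponent of the second-order term.

**Theorem 1.** There are constants $c,C>0$ such that the following hold for every $\eta>0$ and all sufficiently large $n$.

(a) If $\sigma\in\{132,213,231,312\}$, then
$$4^n\exp(-n^{1/7+\eta})\le c_n(\sigma)\le 4^n\exp(-cn^{1/7}).$$

(b) If $\sigma\in\{123,321\}$, then
$$4^n\exp(-Cn^{1/3}\log^7n)\le c_n(\sigma)\le 4^n\exp(-cn^{1/3}/\log^{10}n).$$

**Corollary 2.** For every $\sigma\in S_3$ we have $c_n(\sigma)^{1/n}\to4$, and $c_n(\sigma)$ satisfies no nontrivial linear recurrence with polynomial coefficients. Thus its generating function is not D-finite, and in particular is not algebraic.

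So Stanley's question has no answer within the standard class of P-recursive formulas. Theorem 1 also shows that the ordering
$$c_n(123)\ge c_n(132)\ge c_n(321)\ge c_n(231),$$
suggested by small values (see [5, §5]), fails for all large $n$: its first and last inequalities are reversed. Our proofs of Theorem 1(a) and Corollary 2 apply unchanged to $231$-avoiding derangements.

For longer patterns we prove the following. The limit on the right exists and is finite by [4, 11].

**Theorem 3.** Let $\sigma\in S_k$, where $k\ge3$ and $\{\sigma(1),\sigma(k)\}\ne\{1,k\}$. Then $\lim c_n(\sigma)^{1/n}=\lim|\mathrm{Av}_n(\sigma)|^{1/n}$.

Here is an informal guide to the exponents. The permutations are encoded by lattice paths, and forcing a path to reach height $h$ costs a factor of about $e^{-h^2/n}$. At that height, avoiding short cycles costs about $e^{-n/h^{3/2}}$ in case (a) and $e^{-n/h}$ in case (b). The best heights are therefore $n^{4/7}$ and $n^{2/3}$. The main work is to show that avoiding *all* proper cycles costs little more than avoiding the short ones.

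## 2. Preliminaries

Permutations are composed from right to left, and $\oplus,\ominus$ denote direct and skew sum. We write $w=w_m$ for the decreasing permutation of $[m]$. The symmetries $\pi\mapsto\pi^{-1}$ and $\pi\mapsto w\pi w$ preserve cycle type, so $c_n(312)=c_n(231)$ and $c_n(213)=c_n(132)$.

The letters $c,C$ denote positive constants that may change from line to line. A *fair word* has independent uniform letters from a two-letter alphabet. We use Donsker's theorem and the standard Chernoff–Hoeffding bounds, including their maximal forms and the form for sampling without replacement.

**Lemma 4.** Let $(\sigma,\tau)$ be $(123,321)$ or $(132,231)$, and let $n\in\{2m,2m+1\}$. Then $c_n(\sigma)$ is at least the number of pairs $\alpha,\beta\in\mathrm{Av}_m(\tau)$ for which $\beta\alpha^{-1}$ is cyclic.

*Proof.* Both $\beta w$ and $w\alpha^{-1}$ avoid $\sigma=\sigma^{-1}$. Since $\sigma$ begins with its minimum, $\pi=(w\alpha^{-1})\ominus(\beta w)$ also avoids $\sigma$. It exchanges the two halves of $[2m]$, and $\pi^2$ acts on $[m]$ as $\beta\alpha^{-1}$. So $\pi$ is cyclic whenever $\beta\alpha^{-1}$ is.

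For odd $n$, add an element $*$ between $m$ and $m+1$, and replace $m\mapsto\pi(m)$ by $m\mapsto *\mapsto\pi(m)$. This inserts a new minimum just before the last entry of the first skew summand, which creates no occurrence of $\sigma$. Both constructions are injective. ∎

## 3. Upper bounds for 231 and 132

Given a Dyck word with $n$ letters $\mathsf U$ and $n$ letters $\mathsf D$, put $\beta(x)=y$ when the $x$th $\mathsf U$ is matched with the $y$th $\mathsf D$. This is the usual stack bijection onto $\mathrm{Av}_n(231)$. The definition also makes sense, almost surely, for an infinite fair word beginning with $\mathsf U$.

Let $g_x$ be the number of $\mathsf D$'s immediately following the $x$th $\mathsf U$. The height just after that $\mathsf U$ is $H_x=x-\sum_{i<x}g_i$. Let $s_x$ be the least $s\ge1$ with $g_x+\dots+g_{x+s-1}\ge s$. Then
$$\beta(x)=x-H_x+s_x.$$
In a fair word the $g_x$ are independent geometric variables of mean $1$. Moreover, $s_x$ is independent of $g_1,\dots,g_{x-1}$, and
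$$\mathbb P(s_x=s)=\tfrac1s\tbinom{2s-2}{s-1}2^{1-2s}\ge cs^{-3/2}.$$

**Lemma 5.** Take a fair word beginning with $\mathsf U$. Take a second word, whose data we mark with primes, that is either an independent copy or $\mathsf{UDUD}\cdots$. Let $Z_m$ be the event that

- $H_x,H'_x\ge1$ for all $x\le m$, and
- no $x$ with $x+\max(s_x,s'_x)\le m+1$ satisfies $\beta(x)=\beta'(x)$.

Then $\mathbb P(Z_m)\le Ce^{-cm^{1/7}}$.

*Proof.* Put $h=\lceil m^{4/7}\rceil$ and $\Delta_x=H_x-H'_x$. The probability that $|\Delta_x|>h$ for some $x\le m$ is at most $Ce^{-ch^2/m}$.

Condition on all $g_i,g_i'$ with $i<t$, and suppose that $\Delta:=\Delta_t$ satisfies $|\Delta|\le h$. We may assume $\Delta\ge0$. For independent copies this is by symmetry, and in the other case $\Delta<0$ already excludes $Z_m$. For $t\le x\le t+\Delta/2$, consider the event
$$E_x=\{\Delta/2\le\Delta_x\le2\Delta,\quad s'_x=1,\quad s_x=\Delta_x+1\}.$$
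It implies $\beta(x)=\beta'(x)$. Its first condition has probability at least $c$: use Chebyshev's inequality for large $\Delta$, and prescribe the intervening $g_i,g_i'$ for bounded $\Delta$. Hence $\mathbb P(E_x)\ge c(\Delta+1)^{-3/2}$.

These events are disjoint. Indeed, suppose $E_x$ holds and $x<y\le t+\Delta/2$. Then $s_x>y-x$ gives $\beta(y)<\beta(x)$, while $s_x'=1$ gives $\beta'(y)>\beta'(x)$. So $E_y$ fails.

Their union therefore has probability at least $ch^{-1/2}$, and it is determined by the variables of index less than $t+3h$. Using $\lfloor m/3h\rfloor$ successive windows, we obtain
$$\mathbb P(Z_m)\le Ce^{-ch^2/m}+(1-ch^{-1/2})^{\lfloor m/3h\rfloor}\le Ce^{-cm^{1/7}}.\qquad∎$$

For $231$, take the second word to be $\mathsf{UDUD}\cdots$, so that $\beta'$ is the identity. The first word begins with a given Dyck word of length $2n$, followed by $\mathsf U$, with probability $4^{-n}$. Hence there are at most $4^n\mathbb P(Z_n)$ derangements in $\mathrm{Av}_n(231)$. This bounds $c_n(231)$.

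Every $132$-avoider is $\beta w$ for some $\beta\in\mathrm{Av}_n(231)$. The mirror image of the Dyck path of $\beta$ encodes $w\beta^{-1}w$. If this permutation agrees with $\beta$ anywhere, then $\beta w$ has a cycle of length at most two.

In a fair word of length $2n$, the first $n$ letters and the mirror image of the last $n$ letters are independent. When the word is a Dyck word, they determine $g_i,g'_i$ for $i\le m=\lfloor n/2\rfloor-1$, and hence determine whether $Z_m$ holds. Thus $c_n(132)\le4^n\mathbb P(Z_m)$ for large $n$. This proves the upper bounds in Theorem 1(a).

## 4. Lower bounds for 231 and 132

Write $\|x\|=\min(x,n-x)$.

**Proposition 6.** For each $\eta\in(0,1/4)$ there is a $d_0$ with the following property. Suppose $n$ is large and $\alpha\in S_n$ fixes the first and last $2d_0$ points and satisfies $\alpha(x)\ge x-\|x\|^{5/9}$ for all $x$. Then $\beta\alpha^{-1}$ is cyclic for at least $4^n\exp(-C_\eta n^{1/7+\eta})$ permutations $\beta\in\mathrm{Av}_n(231)$.

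### 4.1 Strands

Read a word from left to right. The $x$th $\mathsf U$ pushes the label $\alpha(x)$ onto a stack. The $y$th $\mathsf D$ pops the top label $v$ and draws an arc $v\to y$. A complete Dyck word draws the graph of $\beta\alpha^{-1}$. So that arbitrary words can be read, we extend $\alpha$ by the identity beyond $n$ and place dummy labels $0,-1,\dots$ beneath the stack.

After a prefix with $j$ letters $\mathsf D$, the graph consists of cycles and maximal paths, which may be single vertices. A *strand* is a maximal path whose last vertex is on the stack. Strands play the role of the connected pairs of open rays in [8]. The *depth* of a strand is the stack position of its last vertex, with the top at depth $1$. Its *delay* is its first vertex minus $j$.

Now continue from any prefix with a fair word, and measure time by the number of further $\mathsf D$'s. Let $S(d)$ be the time at which the label now at depth $d$ is popped. It is increasing in $d$. By the ballot theorem, for $p\ge d$,
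$$\mathbb P(S(d)=p)=\frac d{2p-d}\binom{2p-d}{p}2^{d-2p}\le Cd\,p^{-3/2}e^{-cd^2/p}.$$
Consequently
$$\mathbb P(S(d)=p)\le \frac Cp,\qquad \sum_d\mathbb P(S(d)=p)\le \frac C{\sqrt p}.\tag{1}$$
Hoeffding's maximal inequality and the central limit theorem give
$$\mathbb P(S(d)\le p)\le e^{-d^2/(4p)},\qquad \mathbb P(S(d)\le d^2)\ge c.\tag{2}$$

The next estimate is uniform in the way the strands are arranged.

**Lemma 7.** Let $\theta>0$ and let $L$ be a positive integer. Start from any prefix and mark $m$ of its strands. The probability that a cycle made entirely of marked strands closes at a time in $(L/2,L]$ is at most $C_\theta\, mL^{\theta-1}$.

*Proof.* The statement is trivial for $\theta=1$. It suffices to deduce the case $2\theta/3$ from the case $\theta\le1$. We may assume that $m\ge1$ and that $L$ is large.

Put $R=\lceil\sqrt L\rceil$ and $\ell=\lceil\sqrt R\log L\rceil$. Let $t$ range over the multiples of $R$ in $[L/2-2R,L]$. The intervals $(t+R,t+2R]$ cover $(L/2,L]$.

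Call a later strand *marked* if it is a concatenation of initially marked strands. Let $m_t$ count the marked strands at time $t$ with delay in $[1,2R]$ and depth at most $\ell$.

A marked cycle that closes in $(t+R,t+2R]$ consists of strands counted by $m_t$, unless a label deeper than $\ell$ at time $t$ is popped by time $t+2R$. By the case $\theta$ and (2), the probability we want is at most
$$C_\theta(2R)^{\theta-1}\sum_t\mathbb E m_t+Le^{-(\log L)^2/8}.\tag{3}$$

Any one strand is counted for at most two values of $t$, which are determined by its first vertex. Put $t_0=\lceil L/4\rceil$. There are two kinds of strands to count.

*Marked strands formed after time $t_0$.* Each is formed by an arc from a label initially on the stack to the first vertex of an initially marked strand. There are $m$ such first vertices, and each can receive its arc only at a prescribed time. By the second bound in (1), the expected number of these arcs after time $t_0$ is at most $Cm/\sqrt L$.

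*Marked strands present at time $t_0$.* There are at most $m$ of these. Condition on the past at time $t_0$, and fix one such strand and one of its two possible values of $t$. If it is counted at time $t$, then by (2) its last vertex is popped during $(t,t+\ell^2]$ with conditional probability at least $c$. Since $t-t_0\ge L/5$, the first bound in (1) shows that this popping event has probability at most $C\ell^2/L$. So the strand is counted with probability at most $C\ell^2/L$.

Together these give $\sum_t\mathbb Em_t\le CmL^{-1/2}\log^2L$. Hence (3) is $O_\theta(mL^{\theta/2-1}\log^2L)$, which is $O_\theta(mL^{2\theta/3-1})$. ∎

Mark the top $\lceil\sqrt L\log L\rceil$ strands, and use (2) to exclude deeper ones. We find, for every $\theta>0$ and every prefix,
$$\mathbb P\big(\text{a cycle made of current strands closes in }(L/2,L]\big)\le C_\theta L^{\theta-1/2}.\tag{4}$$

### 4.2 Proof of Proposition 6

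Let $F(j)=\|j\|^{4/7}$. Call a prefix of a Dyck word of length $2n$ *good* if it ends with its $j$th $\mathsf D$, has closed no cycle, and has height $H\in[F(j),3F(j)]$.

**Claim.** Suppose a prefix is good and $d=\|j\|\ge d_0$, where $d_0$ is large in terms of $\eta$. Let $T=\lfloor d^{6/7-\eta}\rfloor$. Then a fair continuation for time $T$ gives a good prefix with probability at least $c_\eta>0$.

To prove this, first require the next $K$ letters to be $\mathsf U$, where $K$ is a constant chosen below. This has probability $2^{-K}$, and we condition on it.

Write $F=F(j)$. Let $G$ be the event that the height stays within $3\sqrt T$ of $H$ and has a net change of size between $\sqrt T$ and $2\sqrt T$, upward if $H\le2F$ and downward otherwise. By Donsker's theorem, $\mathbb P(G)\ge c_0$ for an absolute constant $c_0>0$, once $d$ is large in terms of $K$. We have
$$\sqrt T=o(F),\qquad |F(j+T)-F(j)|=O(Td^{-3/7})=o(\sqrt T),\qquad T+F=o(d).$$
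So on $G$ the continuation is a valid Dyck prefix, and its final height is in the required range.

It remains to exclude cycles. Put $L=2\lfloor F/4\rfloor$. On $G$, just after the $j'$th $\mathsf D$, where $j\le j'\le j+T$, every unpushed label is $\alpha(x)$ for some $x>j'+0.9F$. Since $5/9<4/7$, these labels all exceed $j'+L$. A cycle closed within a further time $L$ has all its vertices at most $j'+L$. It therefore consists of strands already present after the $j'$th $\mathsf D$.

Apply (4) with $\theta=\eta$ at times $0,L/2,L,\dots$. The probability that $G$ holds and a cycle closes in $(L/2,T]$ is at most
$$C_\eta(T/L)L^{\eta-1/2}=O_\eta(d^{-3\eta/7}).$$

On $G$, a cycle closed by time $L/2$ uses only strands that existed before the $K$ forced letters. These now have depth greater than $K$, so the cycle closes after time $K$. By (4) with $\theta=1/4$, this has probability at most $C\sum_{2^i>K}2^{-i/4}$.

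Choose $K$, and then $d_0$, so that both error terms are less than $c_0/4$. The claim follows.

**Starting and iterating.** The prefix $\mathsf U^H(\mathsf{UD})^{d_0}$, with $H=\lceil d_0^{4/7}\rceil$, is good. Starting from it, apply the claim repeatedly until $n-j<d_0$. The number of applications is
$$O\Big(\sum_{0<j<n}\|j\|^{-6/7+\eta}\Big)=O(n^{1/7+\eta}).$$
At the end, $n-j\ge d_0/2$ and $1\le H\le d_0/4$. So at least $H$ letters $\mathsf U$ remain to be used.

**Finishing.** Appending $\mathsf{UD}$ now draws the arc $j+H+1\to j+1$. Its tail was an isolated vertex, so no cycle closes.

Suppose $H\ge2$. We can lower the height by appending $\mathsf D$, unless the top strand starts at $j+1$. In that case we append $\mathsf{UDD}$. This is safe, because after $\mathsf{UD}$ the top strand starts at $j+H+1\ne j+2$.

In this way we reach height $1$. We then use up the remaining $\mathsf U$'s with copies of $\mathsf{UD}$ and append a last $\mathsf D$. Only this last letter closes a cycle.

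The initial and final parts have length bounded in terms of $\eta$. Hence, with probability at least $\exp(-C_\eta n^{1/7+\eta})$, a fair word begins with a Dyck word of length $2n$ for which $\beta\alpha^{-1}$ is cyclic. Each such Dyck word has probability $4^{-n}$. ∎

### 4.3 Completion of Theorem 1(a)

Taking $\alpha$ to be the identity gives the lower bound for $231$.

For $132$, cut $[n]$ into two end intervals of length $2d_0$ and $O(\log n)$ intervals $I$ with $|I|\le\min_{x\in I}\|x\|$. Let $\alpha$ be the direct sum of identities on the end intervals and, on each $I$, a $231$-avoider whose Dyck path has height at most $|I|^{5/9}$. By the formula $\alpha(x)=x-H_x+s_x$, it satisfies the hypotheses of Proposition 6.

Since $5/9>1/2$, Hoeffding's inequality and the Catalan formula give at least $c\,4^{|I|}|I|^{-3/2}$ choices on $I$. So there are at least $4^n\exp(-O_\eta(\log^2n))$ choices of $\alpha\in\mathrm{Av}_n(231)$. Lemma 4 completes the proof, since $\eta$ is arbitrary. ∎

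## 5. Upper bounds for 321 and 123

Let $a,b\in\{+1,-1\}^n$ have equal sums, and write $A(x),B(x)$ for their partial sums. Let $[a,b]$ be the permutation that sends the position of the $k$th plus in $a$ to the position of the $k$th plus in $b$, and does the same for minuses. Equivalently,
$$[a,b](x)=y\iff a_x=b_y=e\ \text{ and }\ x+eA(x)=y+eB(y)\ \text{ for some sign }e.\tag{5}$$
These are the unions of two increasing subsequences, so they are exactly the $321$-avoiders. Relation (5) involves only the first $\max(x,y)$ letters, and we also use it for infinite words.

Every $123$-avoider has the form $\pi=w[a,b]$. Then $\pi^2=[a',b'][a,b]$, where $a',b'$ are the reversals of $a,b$. If $a,b$ are independent fair words of length $n$, the first $\lfloor n/2\rfloor$ letters of $a,b,a',b'$ are all independent.

We therefore consider four independent infinite fair words. A *circuit* is a tuple $(x_0,x_1,x_2,x_3)$ with
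$$x_0\xrightarrow{[a,b]}x_1\xrightarrow{[a',b']}x_2\xrightarrow{[a,b]}x_3\xrightarrow{[a',b']}x_0.$$
For $321$, use the same definition with $[a',b']$ replaced by the identity, and omit all primed quantities below. In either case, a circuit yields a cycle of length at most four. So for $n>4$,
$$c_n(\sigma)\le4^n\,\mathbb P(\text{no circuit lies in }[1,n/2]).\tag{6}$$

**Lemma 8.** Condition on the first $t$ letters of each word, and put
$$M=|A(t)-B(t)|+|A'(t)-B'(t)|.$$
If $M$ exceeds an absolute constant $M_0$, then a circuit lies in $W=(t,t+20M]$ with probability at least $c/\log^{10}M$.

*Proof.* Negating both words of a pair does not change its map. We may therefore assume that $p=A(t)-B(t)$ and $q=A'(t)-B'(t)$ are nonnegative.

Let $\kappa=300$ if $p\ge q$, and let $\kappa=-300$ otherwise. Put $\psi(s)=20|s-10|+\kappa$ on $[1,20]$, and extend $\psi$ linearly to $[0,1]$ with $\psi(0)=0$. Let $\Lambda=\lceil\log^2M\rceil$. Define $G$ by the following conditions, required throughout $W$:

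- $B,A',B'$ stay within $\sqrt M$ of their values at $t$;
- $A(x)-A(t)$ stays within $\sqrt M$ of $\sqrt M\,\psi((x-t)/M)$;
- no word has $\Lambda$ consecutive equal letters.

Donsker's theorem and a union bound for runs give $\mathbb P(G)\ge c$.

*An approximate circuit.* Let $f_e(x)$ be the least $y$ with $y+eB(y)=x+eA(x)$, and define $f'_e$ in the same way from $a',b'$. These maps are nondecreasing. Assume $G$, take $x_0=t+sM$ with $5\le s\le15$, and set
$$x_1=f_+(x_0),\quad x_2=f'_+(x_1),\quad x_3=f_-(x_2),\quad x_4=f'_-(x_3).$$
Up to $O(\sqrt M)$, these equal $x_0+p$, $x_0+M$, $x_0+q$ and $x_0$. Adding their defining equations gives
$$x_4-x_0=[A(x_0)-A(x_2)]+[B(x_3)-B(x_1)]+[A'(x_1)-A'(x_3)]+[B'(x_4)-B'(x_2)].$$
This is within $8\sqrt M+O(1)$ of $\sqrt M(\psi(s)-\psi(s+1))$. It is thus positive at $s=5$ and negative at $s=15$. Since $x_0\mapsto x_4$ is a nondecreasing map of integers, it has a fixed point in between. Let $x_0$ be the first one.

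We have $x_2-x_0\ge M/2$. In the $123$ case we also have
$$x_3-x_1=A'(x_1)-B'(x_2)-A(x_2)+B(x_3).$$
This is within $4\sqrt M$ of $q-p-\sqrt M\,\psi((x_2-t)/M)$. By the choice of $\kappa$, it follows that $|x_3-x_1|\ge\sqrt M$.

*Making it exact.* By minimality in the definition of $f_e$ and $f'_e$, the relevant letters of $b,b'$ have the signs that (5) requires. We also need
$$a_{x_0}=a'_{x_1}=+1,\qquad a_{x_2}=a'_{x_3}=-1.$$
Whenever one of these letters is wrong, swap it with the nearest preceding letter of the right sign. Each swap spans a distance of at most $\Lambda$. By the separation just proved, the swaps do not interfere with each other and preserve all the partial sums used above. The modified words thus have a circuit in $W$.

*Counting.* Apply this modification to each configuration in $G$ that has no circuit in $W$. It changes the maps at only $O(\Lambda)$ positions, and every new circuit uses one of them. A circuit is determined by any one coordinate, so the result has $O(\Lambda)$ circuits in $W$.

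The original configuration can be recovered from the result, one of these circuits, and at most four swap distances. The modification is therefore $O(\Lambda^5)$-to-one. All configurations on $W$ are equally likely, so
$$c\le\mathbb P(G)\le(1+C\Lambda^5)\,\mathbb P(\text{a circuit lies in }W).\qquad∎$$

If $M\le M_0$, a bounded number of prescribed letters raises $M$ above $M_0$. Put $h=\lceil n^{2/3}\rceil$. Whenever $M\le h$, the next $21h$ positions therefore contain a circuit with conditional probability at least $c/\log^{10}n$. So the probability in (6) is at most
$$Ce^{-ch^2/n}+(1-c/\log^{10}n)^{\lfloor n/42h\rfloor}.$$
This proves the upper bounds in Theorem 1(b).

## 6. Lower bounds for 321 and 123

We construct a large family of permutations with a small drift that excludes short cycles. We then shuffle letters locally and express the probability of being cyclic as a determinant.

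### 6.1 The family

Let $n$ be large, and put
$$N=n^{1/3},\qquad\lambda=\log n,\qquad\varepsilon=\lambda^2/N,\qquad z=2\lceil N\lambda^6\rceil.$$
The first $z$ and last $z$ elements of $[n]$ form the two *end zones*. Divide each into consecutive *end pairs*. Let $Y=\{z+1,\dots,n-z\}$. For real $x\in[z,n-z]$, define
$$h(x)=\sqrt{z^2+N\min(x-z,\;n-z-x)},\qquad\rho(x)=h(x)/N,$$
$$\psi_\pm(x)=\tfrac12\big(z\pm h(x)\big)-\varepsilon(x-z).$$
Then $\lambda^6\le\rho\le N$ and $|h'|=1/(2\rho)$. Over a distance $O(\rho^2)$, the function $\rho$ changes by a factor $1+O(1/N)$.

Partition $Y$ into intervals, called *pieces*, of length comparable to the local value of $\rho^2$. Partition each piece into intervals, called *blocks*, of length comparable to $\rho/\lambda^4$. Integrating $\rho^{-2}$ shows that there are $O(N\lambda)$ pieces. Every block has length at least $c\lambda^2$. The number $\nu$ of blocks and their maximum length $\mu$ satisfy
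$$\nu=O(N^2\lambda^4),\qquad\mu=O(N/\lambda^4).\tag{7}$$

**Proposition 9.** Suppose $\alpha\in S_n$ fixes the end zones pointwise and satisfies $|\alpha(x)-x|\le\lambda\rho(x)$ on $Y$. Then $\beta\alpha^{-1}$ is cyclic for at least $4^n\exp(-CN\lambda^7)$ permutations $\beta\in\mathrm{Av}_n(321)$.

Call a pair $(a,b)$ with equal sums *admissible* if:

1. $a$ is all plus on the left end zone and all minus on the right one, and $b$ has opposite letters in each end pair;
2. at the right endpoint $x$ of each block, $|A(x)-\psi_+(x)|$ and $|B(x)-\psi_-(x)|$ are at most $\lambda\rho(x)$;
3. in each block, each sign makes up at least $49\%$ of the letters of $b$.

To count admissible pairs, prescribe $A(x)$ and $B(x)$ at the right endpoint $x$ of each piece, by rounding $\psi_+(x)$ and $\psi_-(x)$ up to integers of the parity of $x$. Since $\psi_+(n-z)-\psi_-(n-z)=z$ is even, this gives equal total sums.

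On a piece of length $m$, the prescribed sum $s$ satisfies $|s|\le Cm(1/\rho+\varepsilon)$. The number of words with this sum is
$$\binom m{(m+s)/2}\ge\frac{2^m}{m+1}e^{-s^2/m}\ge2^m\exp\big(-C(\lambda+m\varepsilon^2)\big).$$
On a piece, $\psi_\pm$ differs from its linear interpolation by $O(\rho)$. So Hoeffding's inequality without replacement shows that conditions 2 and 3 fail for at most a fraction $Cne^{-c\lambda^2}$ of the resulting pairs. There are therefore at least
$$4^n\exp\big(-C(z+N\lambda^2+n\varepsilon^2)\big)\ge4^n\exp(-CN\lambda^6)\tag{8}$$
admissible pairs.

### 6.2 The drift

Let $(a,b)$ be admissible, and put $\beta=[a,b]$ and $\pi=\beta\alpha^{-1}$. Throughout $Y$ we have $A=\psi_++O(\lambda\rho)$ and $B=\psi_-+O(\lambda\rho)$. Throughout $[n]$, both $A(x)$ and $B(x)$ equal $-\varepsilon x+O(N^2)$. By (5), it follows that $\beta$ and $\pi$ move every point by $O(N^2)$.

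Suppose $x,y\in Y$ and $\beta(x)=y$, and put $e=b_y$. Then (5) gives $e(y-x)=A(x)-B(y)$, so
$$(e-\varepsilon)(y-x)=\frac{h(x)+h(y)}2\,\big(1+O(\lambda/N)\big).\tag{9}$$
In particular, $a_x$ is the sign of $y-x$. So $\beta$ determines all but at most $2z$ letters of $a$, and each $\beta$ comes from at most $4^z$ admissible pairs.

Let $\phi(x)=\int_z^x dt/h(t)$. If $x,y$ are on the same side of $n/2$, then
$$\phi(y)-\phi(x)=\frac{2(y-x)}{h(x)+h(y)}.$$
If they are on opposite sides and $|y-x|=O(N^2)$, this holds with relative error $O(1/N)$. Applying $\alpha$, or moving within a block, changes $\phi$ by $O(\lambda/N)$. Hence (9) yields
$$\phi(y)-\phi(x)=b_y+\varepsilon+O(\lambda/N)\qquad\text{whenever }x,y\in Y\text{ and }\pi(x)=y.\tag{10}$$

Now fix an admissible pair. Rearrange the letters of $b$ uniformly and independently within each block and each end pair. This preserves admissibility. By (8) and the multiplicity bound, Proposition 9 follows once we show
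$$\mathbb P(\pi\text{ is cyclic})\ge\exp(-CN\lambda^7).\tag{11}$$

For a block $J$, the set $J^-=\pi^{-1}(J)$ does not depend on the rearrangement. Define the *block digraph* by drawing an arc $I\to J$ whenever the block $I$ meets $J^-$.

Choose one point in each block. By (10), along each arc the value of $\phi$ at the chosen point changes by $\pm1$ plus a number in $[\varepsilon/2,2\varepsilon]$. Around a closed walk, these small positive numbers must add up to an integer. With $K=\lfloor1/(8\varepsilon)\rfloor$, we conclude that
$$\text{every closed walk in the block digraph has length at least }4K.\tag{12}$$

### 6.3 Switches and a determinant

Independently for each block, toss a fair coin to select either all its pairs $\{y,y+1\}$ with $y$ even or all those with $y$ odd. A *switch* is a selected pair, or an end pair, on which $b$ has opposite letters.

The *skeleton* consists of the coin tosses, the set of switches, and the letters outside the switches. Its parts in different blocks are independent. Given the skeleton, the switches independently take their two states with equal probability. Flipping the switch $\{y,y+1\}$ exchanges the values $y$ and $y+1$ of $\pi$.

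Put $P(x,y)=\mathbb P(\pi(x)=y\mid\text{skeleton})$. This matrix is doubly stochastic, with entries in $\{0,\frac12,1\}$. Write $P_Z$ for its principal submatrix on a set $Z$. Then
$$\mathbb P(\pi\text{ is cyclic}\mid\text{skeleton})=\det(I-P_{[2,n]}).\tag{13}$$

This is a form of the BEST theorem [12], and it has a short direct proof. If $\Pi$ is the matrix of $\pi$, then $\det(I-\Pi_{[2,n]})$ equals $1$ when $\pi$ is cyclic and $0$ otherwise. Flipping a switch changes $\Pi$ by a fixed matrix of rank one. The determinant is therefore affine in each switch variable, and averaging gives (13).

**Lemma 10.** With probability $1-o(1)$, the matrix $P$ is irreducible.

*Proof.* Since $P$ is doubly stochastic, it suffices to show that its underlying undirected graph is connected. We show that every $y$ with $1<y\le n/2+1$ is connected to a smaller element. The symmetric argument, using minuses, connects every $y$ with $n/2\le y<n$ to a larger element. These two statements give connectivity.

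In the left end zone, $P(\lceil y/2\rceil,y)=1/2$, as required.

For $y\in Y$, define a walk starting at $y_0=y$. If $y_i$ carries a minus and belongs to a switch, let $y_{i+1}$ be the $\pi$-preimage of the other member of that switch. Otherwise let $y_{i+1}=\pi^{-1}(y_i)$. In both cases $P(y_{i+1},y_i)>0$. Stop after $\lceil\lambda^2\rceil$ steps or on leaving $Y$.

Each step uses only the randomness in the block of $y_i$, and by (12) these blocks are distinct. So, conditionally on the past, a step takes the preimage of a plus with probability at least $0.49+\frac12(0.49)^2>0.6$. By (10), within $Y$ such a step changes $\phi$ by $-1+o(1)$, and any other step changes it by $1+o(1)$.

Thus, with probability at least $1-e^{-c\lambda^2}$, the walk either leaves $Y$ or ends below $y$. It travels a distance $O(\lambda^2N^2)=o(n)$, so it can leave $Y$ only on the left. A union bound over $y$ finishes the proof. ∎

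### 6.4 Mixing

**Lemma 11.** Let $J$ be a block, and let $f\ge0$ be a fixed row vector supported on $J^-$. Then
$$\mathbb E\|fP\|_2^2\le\Big(1-\frac1{3\mu}\Big)\|f\|_2^2+\frac{\|f\|_1^2}{\mu|J|}.$$

*Proof.* Suppose $J$ contains $k$ pluses and $l$ minuses, so that $k,l\ge|J|/3$. Let $u_i$ be the value of $f$ at the preimage of the $i$th plus, and let $v_j$ be its value at the preimage of the $j$th minus. If these two letters form a switch, then $P$ averages $u_i$ and $v_j$. This reduces the squared norm by $(u_i-v_j)^2/2$, and it happens with probability
$$\frac{\binom{i+j-2}{i-1}\binom{k+l-i-j}{k-i}}{\binom{k+l}k}=\frac{kl}{k+l}\,\mathbb P(\xi=i,\ \zeta=j).$$
Here $T$ is uniform on $[0,1]$ and, given $T$, the variables $\xi-1$ and $\zeta-1$ are independent binomials with parameters $(k-1,T)$ and $(l-1,T)$. The displayed equality is the beta integral. The marginal laws of $\xi$ and $\zeta$ are uniform.

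We use the spectral gap of the beta-binomial chain (see [7]). The operator $u\mapsto\mathbb E[\,\mathbb E[u_\xi\mid T]\mid\xi\,]$ is self-adjoint. For $0\le r<k$ it sends $(\xi-1)\cdots(\xi-r)$ to
$$\xi(\xi+1)\cdots(\xi+r-1)\prod_{s=1}^r\frac{k-s}{k+s}.$$
It is therefore triangular on polynomials, and its second largest eigenvalue is $(k-1)/(k+1)$. Hence
$$\mathbb E\operatorname{Var}(u_\xi\mid T)\ge\frac2{k+1}\operatorname{Var}u_\xi,$$
and likewise for $v_\zeta$. By conditional independence, the expected reduction in squared norm is
$$\frac{kl}{2(k+l)}\mathbb E(u_\xi-v_\zeta)^2\ge\frac{kl}{k+l}\Big(\frac{\operatorname{Var}u_\xi}{k+1}+\frac{\operatorname{Var}v_\zeta}{l+1}\Big)\ge\frac{k\operatorname{Var}u_\xi+l\operatorname{Var}v_\zeta}{3\mu}.$$
The last numerator is at least $\|f\|_2^2-3\|f\|_1^2/|J|$. ∎

Let $Q=P_Y$, the transition matrix of the chain killed on leaving $Y$.

**Lemma 12.** $\displaystyle\mathbb E\sum_{t=1}^{n^3}\frac{\operatorname{tr}Q^t}t\le CN\lambda^7.$

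*Proof.* Put $R=I+Q+\dots+Q^{K-1}$ and $E_j=\mathbb E\|RQ^j\|_{\mathrm F}^2$, where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Fix $0\le j<K$ and a block $J$. For $x\in Y$, let $f_x$ be the restriction to $J^-$ of row $x$ of $RQ^j$. These vectors have three properties.

- The vector $f_x$ is independent of the skeleton in $J$. By (12), a walk in $Y$ of fewer than $2K$ steps that ends in $J^-$ cannot have taken a step into $J$.
- We have $\|f_x\|_1\le1$. By (12), the killed chain visits $J^-$ at most once in any $K$ consecutive times.
- We have $\sum_x\|f_x\|_1\le K|J|$, because the column sums of every power of $Q$ are at most $1$.

Apply Lemma 11 conditionally on $f_x$, and sum over $x$ and $J$. This gives
$$E_{j+1}\le\Big(1-\frac1{3\mu}\Big)E_j+\frac{K\nu}\mu.$$
Now $E_0\le nK^2$, and $K/\mu\ge c\lambda^2$ by (7). Hence $E_K\le4K\nu$.

The operator norm of $Q$ is at most $1$. By Cauchy–Schwarz, for every $m\ge0$,
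$$\mathbb E\operatorname{tr}(R^2Q^{2K+m})=\mathbb E\operatorname{tr}\big((RQ^K)Q^m(RQ^K)\big)\le4K\nu.$$
All the traces are nonnegative, and (12) gives $\operatorname{tr}Q^t=0$ for $1\le t<4K$. Each $t\ge4K$ can be written as $i+i'+2K+m$ with $m\geq0$, for all $K^2$ pairs $0\le i,i'<K$. Therefore
$$K^2\,\mathbb E\sum_{t\le n^3}\frac{\operatorname{tr}Q^t}t\le\sum_{m=0}^{n^3}\frac{4K\nu}{2K+m}\le CK\nu\lambda.$$
Finally, $\nu\lambda/K=O(N\lambda^7)$ by (7). ∎

### 6.5 Proofs of Proposition 9 and Theorem 1(b)

By Lemmas 10 and 12 and Markov's inequality, with probability at least $1/3$ the matrix $P$ is irreducible and $\sum_{t\le n^3}\operatorname{tr}Q^t/t\le CN\lambda^7$. Fix such a skeleton.

The chain $P$ has uniform stationary law, so each mean return time is $n$. If $P(x,y)>0$, then $P(x,y)\ge1/2$, so the mean time to reach $x$ from $y$ is at most $2n$. By irreducibility, all mean hitting times are at most $2n^2$.

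It follows that $\operatorname{tr}Q^t\le n2^{-\lfloor t/(4n^2)\rfloor}$. The terms with $t>n^3$ are therefore negligible, and
$$\det(I-Q)=\exp\Big(-\sum_{t\ge1}\frac{\operatorname{tr}Q^t}t\Big)\ge\exp(-CN\lambda^7).$$

Enlarge $Y$ to $[2,n]$ one element at a time. By Cramer's rule, $\det(I-P_Z)/\det(I-P_{Z\cup\{x\}})$ is the expected number of visits to $x$, starting from $x$, before the chain leaves $Z\cup\{x\}$. This is at most the mean time to reach $1$, hence at most $2n^2$. Thus
$$\det(I-P_{[2,n]})\ge(2n^2)^{-2z}\det(I-Q)\ge\exp(-CN\lambda^7).$$
Together with (13), this proves (11), and so Proposition 9.

Taking $\alpha$ to be the identity gives the lower bound for $321$.

For $123$, let $\alpha$ be the direct sum of identities on the end zones and a $321$-avoider on each piece. On a piece of length $m$, (5) and Hoeffding's inequality show that at most $C4^me^{-c\lambda^2}$ avoiders violate the displacement bound of Proposition 9. By the Catalan formula, at least $4^m/n^2$ choices remain. So at least $4^n\exp(-CN\lambda^6)$ permutations $\alpha\in\mathrm{Av}_n(321)$ satisfy the hypotheses of Proposition 9. Lemma 4 now completes the proof of Theorem 1. ∎

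## 7. Proof of Corollary 2

The growth rate follows at once from Theorem 1. For the second assertion we use the André–Chudnovsky–Katz theorem [1], as was done for other counting problems in [6, 9]:

> If $f\in\mathbb Z[[x]]$ is D-finite and has positive radius of convergence, then its minimal differential equation has only regular singular points, with rational exponents.

Suppose $f(x)=\sum c_n(\sigma)x^n$ is D-finite. Then, just to the left of $x=1/4$, it is a finite sum of terms $(1-4x)^s\log^k(1-4x)\,g(x)$, where $s\in\mathbb Q$, $k\ge0$ is an integer, and $g$ is holomorphic at $1/4$.

By the upper bounds in Theorem 1, every derivative of $f$ stays bounded as $x\uparrow1/4$. Hence the expansion contains only nonnegative integer powers of $1-4x$ and no logarithms. Otherwise its leading singular term would make some derivative unbounded. So $f$ continues holomorphically to $1/4$.

But $f$ has nonnegative coefficients and radius of convergence exactly $1/4$. This contradicts Pringsheim's theorem. ∎

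## 8. Proof of Theorem 3

Fix $r\ge2$, put $q=2r+1$, and let $m$ be large. Let each of $\alpha\in S_m$ and $\gamma\in S_{m-q}$ be a direct sum of $\lfloor(m-4q)/r\rfloor$ permutations of length $r$, followed by fixed points. Put $\beta=\gamma\ominus w_q$.

Then $\beta\alpha(x)>x$ for $x\le m-q$, and $\beta\alpha(x)=x+q$ for $m-4q<x\le m-q$. So each residue class modulo $q$ in $(m-4q,m]$ lies in a single cycle of $\beta\alpha$, and every cycle contains such a class.

Split $(m-3q,m-q]$ into $q$ consecutive pairs. Since $q$ is odd, these pairs link every residue to the next. Go through the pairs, and swap the two corresponding entries of $\gamma$ whenever the pair meets two different cycles. Each swap merges those cycles, so at the end $\beta\alpha$ is cyclic. The summands of length $r$ are unchanged, and the other summands of $\gamma$ are now $1$ or $21$.

**Case 1: $\sigma$ is sum-indecomposable.** Replacing $\sigma$ by $w\sigma w$ if necessary, we may assume $\sigma(k)\ne1$. Take $\alpha$ to be the identity, and choose the length-$r$ summands of $\gamma$ in $\mathrm{Av}_r(\sigma)$. Then $\gamma$ avoids $\sigma$. So does the cyclic permutation $\beta$, because an occurrence using an entry of $w_q$ would end with its minimum.

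**Case 2: $\sigma$ is sum-decomposable.** Then $\sigma$ is skew-indecomposable, and by the same symmetry we may assume $\sigma(k)\ne k$. Choose the length-$r$ summands of $\gamma$ to avoid $w\sigma$, and those of $\alpha$ to avoid $\sigma w$. As in Case 1, $\beta$ avoids $w\sigma$, and $\alpha$ avoids $\sigma w$. Thus $\pi=(w\beta)\ominus(\alpha w)$ avoids $\sigma$. It is cyclic, since it exchanges the two halves and $\pi^2$ acts on $[m]$ as $\alpha\beta$, which is conjugate to $\beta\alpha$.

For odd lengths, note that $\pi(m+1)=m$. Insert an element $*$ between $m$ and $m+1$, with $m+1\mapsto*\mapsto m$. This replaces a skew summand $1$ by $12$, so the result is cyclic and still avoids $\sigma$.

In both cases $c_n(\sigma)\ge|\mathrm{Av}_r(\sigma)|^{n/r-O(1)}$. Let $n\to\infty$ and then $r\to\infty$. Since $c_n(\sigma)\le|\mathrm{Av}_n(\sigma)|$, the theorem follows. ∎
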